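# Learning wide multilayer perceptrons efficiently

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polynomial time learning algorithm is presented for committee machines whose number $K$ of hidden units grows with the input dimension $N$. It provably finds all hidden units from $\min\{(1+\varepsilon)K/I,\ \varepsilon\sqrt N\}$ examples per free parameter, where $I$ is explicit and $\varepsilon>0$ is arbitrary. For $K\propto N$ this lowers the size of the training set from order $N^3$ to $\varepsilon N^{5/2}$.

---

A network trained on examples from a two-layer teacher quickly learns the part of the rule which the hidden units have in common. The difficult step is specialization, in which each student unit singles out one teacher unit [1]. Its cost is measured by the number $\alpha=P/(KN)$ of examples per free parameter. Bunzmann, Biehl and Urbanczik [2] showed that specialization can be triggered by the principal components of a label-weighted correlation matrix. For the activation erf and large $K$, their replica calculation gives the threshold $\alpha_c=1.96K$. Beyond it the generalization error decays gradually.

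For fixed $K$, optimal spectral methods and their relation to message passing are now understood rigorously [3,4]. But the growth of the threshold with the width has remained. Large $K$ expansions show that message passing does not specialize for $\alpha=O(1)$ [5], or even for $\alpha=o(\sqrt K)$, and the scaling proposed for activations like erf is again $\alpha\propto K$ [6]. When $K$ grows with $N$, on-line gradient descent provably succeeds with $\alpha$ of order $N$, up to logarithms, for polynomial activations starting at the third Hermite component [7]. For sigmoidal networks with $K\propto N$ it is predicted to need of order $N^3/\ln N$ examples [8]. The guarantees for tensor methods in [9] involve further polynomial factors in $K$ or $N$.

In this Letter we prove that the required $\alpha$ stops growing once $K$ reaches the order of $\sqrt N$. From there on an arbitrarily small multiple of $\sqrt N$ suffices. For narrower networks we lower the constant $1.96$ to $0.13$, with $K$ allowed to diverge jointly with $N$. In both regimes every teacher vector is recovered and the generalization error tends to zero.

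We consider the committee machine
$$
s(\xi)=K^{-1/2}\sum_{i=1}^K h(y_i),\qquad y_i=B_i^T\xi, \tag{1}
$$
with unit teacher vectors $B_i$ and standard Gaussian inputs $\xi\in\mathbb R^N$. For regression the label is $\tau=s+\zeta$, where $\zeta$ is independent Gaussian noise of variance $\Delta\ge0$. The generalization error $\epsilon_g$ is half the mean square difference between the functions (1) of student and teacher. For classification $\tau=\operatorname{sgn}s$, $h=\operatorname{sgn}$, $K$ is odd, and $\epsilon_g$ is the probability of a wrong label.

The activation is odd and bounded. With $z$ standard Gaussian, we assume $h_1=\langle zh(z)\rangle>0$ and $h_3=\langle(z^3-3z)h(z)\rangle\ne0$, which holds for erf, tanh and sgn. Put $r(z)=h(z)-h_1z$, $D=\langle r^2\rangle+\Delta$ and $\kappa=\langle(z^2-1)r^2\rangle$. For regression let
$$
I=\frac{h_3^2}{D}+\frac{\kappa^2}{2D^2}. \tag{2}
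$$
For classification $I$ is given by Eq. (19) below. The learner knows $K$, $h$, $\Delta$ and the constant $\Lambda$ in the following statement.

**Theorem.** *Fix $\varepsilon>0$ and let $K\to\infty$. In each of the following cases a randomized algorithm, running in time polynomial in $N$, returns unit vectors $J_i$ such that, after relabelling, $\max_i|J_i-B_i|\to0$ and $\epsilon_g\to0$ in probability.*

*(A) The $B_i$ are orthonormal, $(\ln N)^3\le K=o(N)$, and $\alpha\ge(1+\varepsilon)K/I$.*

*(B) The $B_i$ are orthonormal and $\alpha\ge\varepsilon\sqrt N$.*

*(C) The task is regression, $h$ is Lipschitz, $\|\sum_iB_iB_i^T\|\le\Lambda$, $\max_{i\neq j}|B_i^TB_j|\to0$, and $\alpha\ge\varepsilon\sqrt N$.*

*In (B) and (C) the running time is $N^{O(1+\varepsilon^{-2})}$.*

Case (C) covers independent random directions at any fixed ratio $K/N$, which is essentially the model of [8]. For $h=\operatorname{erf}$ and $\Delta=0$ one has
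$$
h_1^2=\tfrac4{3\pi},\quad h_3=-\tfrac23h_1,\quad D=\tfrac2\pi\arcsin\tfrac23-h_1^2,\quad \kappa=\tfrac{8}{3\sqrt5\pi}-\tfrac23h_1^2,
$$
so that $1/I\approx0.13$.

Several ingredients come from earlier work. Case (A) follows the two-stage plan of [2], and its constant is what the fixed $K$ theory [4] formally suggests for large $K$. The scale $N^{3/2}$ is familiar from third order problems of fixed rank [10]. Squaring a tensor and rounding a semidefinite program by Gaussian sampling and deflation are taken from [11]. Operators on many copies of the space were introduced in [12]. They and related methods reach arbitrarily small constants for one spike in Gaussian noise [13], and a trade-off between time and rank is studied in [14]. For (B) and (C) we need such a result for up to order $N$ spikes in the non-Gaussian noise of a training set. It is the Proposition below.

We treat regression first. Every step uses a fresh batch of examples and is analyzed conditionally on the earlier steps. Surplus examples are discarded. Estimates for random quantities hold with probability tending to one. We write $|\cdot|$ for the Euclidean norm of vectors and tensors and $\|\cdot\|$ for the operator norm, in which errors of matrices are measured. For a standard Gaussian vector $x$ the Hermite tensors are $H_2(x)=xx^T-1$ and
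$$
H_3(x)_{abc}=x_ax_bx_c-\delta_{ab}x_c-\delta_{ac}x_b-\delta_{bc}x_a .
$$
For any weight $\phi$, Bessel's inequality gives $|\langle\phi H_k(x)\rangle|^2\le k!\langle\phi^2\rangle$.

The procedure starts with the Hebbian vector $\bar J$, the average of $\tau\xi$ over a small fixed fraction of the examples. Its mean is $h_1\bar B$, where $\bar B=K^{-1/2}\sum_iB_i$, and its covariance has norm $O(1/P)$. For orthonormal teachers let $\hat b=\bar J/|\bar J|$ and $Q=1-\hat b\hat b^T$, and let $\Pi$ project on the span of the differences $B_i-B_j$. Then $|Q\bar B|$ and $|\Pi\hat b|$ are at most of order $\sqrt{N/P}$ and $\sqrt{K/P}$. Hence
$$
|Q\bar B|=o(K^{-1/2}),\quad\text{and in case (A) also}\quad|\Pi\hat b|=o(1/K). \tag{3}
$$

In case (A) we next take $P_1=\alpha_1KN$ examples, with $\alpha_1/K$ fixed, and form the correlation matrix
$$
M=\big(NP_1\langle F^2\rangle\big)^{-1/2}\sum_\mu F(\tau^\mu,\hat b^T\xi^\mu)\,H_2(Q\xi^\mu), \tag{4}
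$$
where $H_2(Q\xi)=QH_2(\xi)Q$. The weight $F$ is smooth with compact support. In [2] the Hebbian field enters the weight only for classification. Using it for regression lets one subtract the linear part of the label, which carries most of its variance.

With $u=\bar B^T\xi$ and $q=\frac12(y_1-y_2)^2-1$, the mean of a summand is
$$
\langle FH_2(Q\xi)\rangle=\lambda\Pi+o(1/K),\qquad\lambda=\langle F(\tau,u)\,q\rangle. \tag{5}
$$
Indeed, by (3) and Bessel's inequality, removing the component $\Pi\hat b$ from $\hat b$ changes the left side by $o(1/K)$. So we may assume $\hat b=c\bar B+\eta n$, where $n$ is a unit vector orthogonal to all $B_i$ and $\eta=o(K^{-1/2})$. Permutation symmetry of the units and independence of the other input components leave just two contributions.

The first is the diagonal entry along $\eta\bar B-cn$. It equals $\langle F(\tau,cu+\eta z)[(\eta u-cz)^2-1]\rangle$, with $z=n^T\xi$ independent of $(\tau,u)$. Integrating by parts in $z$ shows that it is $O(\eta^2)$. The second is a multiple of $\Pi$. Since $|\Pi|^2=K-1$, Bessel's inequality bounds this multiple by $(2\langle\phi^2\rangle/(K-1))^{1/2}$ for any permutation symmetric weight $\phi$. Replacing $cu+\eta z$ by $u$ therefore costs $O(\eta/\sqrt K)$, which proves (5). The same argument with $F^2$ in place of $F$ gives
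$$
\|\langle F^2H_2(Q\xi)\rangle\|=o(1). \tag{6}
$$

To find $\lambda$, write $F=f(u,w)$ with $w=\tau-h_1u=K^{-1/2}\sum_ir_i+\zeta$ and $r_i=r(y_i)$. Expand $f$ to second order in the contributions of $y_1$ and $y_2$. The remainder is $O(K^{-3/2})$. The terms of order zero and one vanish because $q$ is centered and even. From $\langle zr(z)\rangle=0$ one obtains
$$
\langle q(y_1+y_2)^2\rangle=0,\quad\langle q(y_1+y_2)(r_1+r_2)\rangle=h_3,\quad\langle q(r_1+r_2)^2\rangle=\kappa .
$$
By the central limit theorem $u$ and $w$ become independent Gaussians with variances $1$ and $D$. Averaging over this limit law and integrating by parts,
$$
K\lambda\to h_3\langle f_{uw}\rangle+\tfrac\kappa2\langle f_{ww}\rangle=\langle FF_*\rangle,\qquad
F_*=\frac{h_3uw}{D}+\frac{\kappa(w^2-D)}{2D^2}. \tag{7}
$$
Thus $\langle M\rangle=\theta\Pi+o(1)$, where $\theta=\sqrt{\alpha_1/K}\,\langle FF_*\rangle/\langle F^2\rangle^{1/2}$.

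Let the columns of $U$ be orthonormal eigenvectors for the $K-1$ largest eigenvalues of $M$. We shall show that for $\theta>1$
$$
\Pi UU^T\Pi=\rho^2\Pi+o(1),\qquad\rho^2=1-\theta^{-2}. \tag{8}
$$
When $F$ depends on $\tau$ only, this reproduces the large $K$ formula of [2]. By the Cauchy–Schwarz inequality the best weight is $F_*$, and $\langle F_*^2\rangle=I$. So for $\alpha_1=(1+\varepsilon/2)K/I$, any $F$ close enough to $F_*$ in mean square gives $\theta>1$. We postpone the proof of (8) and first explain how the individual vectors are found.

The second stage uses third moments. For any $N\times d$ matrix $V$ with orthonormal columns,
$$
\sqrt K\,\langle\tau H_3(V^T\xi)\rangle=h_3\sum_i(V^TB_i)^{\otimes3}. \tag{9}
$$
The label is uniformly sub-Gaussian, by Hoeffding's inequality in (A) and (B) and by Gaussian concentration in (C). Clipping it at $\pm K^{1/8}$ thus changes (9) by $o(1)$ in Euclidean norm. The following result then applies.

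**Proposition.** *Fix $\varepsilon>0$ and $\Lambda\ge1$. Let $x$ be standard Gaussian in $\mathbb R^d$, and let $\phi$ be a weight with $\langle\phi^4\rangle\le\Lambda$ and $|\phi|\le\Lambda K^{1/8}$. Suppose that*
$$
T^0:=\sqrt K\langle\phi H_3(x)\rangle=\sum_{i=1}^K\lambda_ia_i^{\otimes3}+E,
$$
*where the $a_i$ are unit vectors with $\|\sum_ia_ia_i^T\|\le\Lambda$. Suppose also that $\max_i|\lambda_i-1|$, $\max_{i\ne j}|a_i^Ta_j|$ and $|E|$ vanish as $K\to\infty$. Then from $2\lceil\varepsilon Kd^{3/2}\rceil$ independent copies of $(x,\phi)$ one can compute all $a_i$, with uniformly vanishing error, in time $d^{O(1+\varepsilon^{-2})}$.*

In cases (B) and (C) take $V=1$, let $\phi$ be the clipped label divided by $h_3$, and use the Proposition with $\varepsilon/3$. This yields estimates $\tilde J_i$ with $\max_i|\tilde J_i-B_i|=o(1)$.

In case (A) take $V=U$ and divide $\phi$ by $\rho^3$ as well. Since $U^T\hat b=0$, Eqs. (3) and (8) show that the Gram matrix of the vectors $U^TB_i$ is $\rho^2(\delta_{ij}-1/K)$, up to $o(1)$ in operator norm. The Proposition therefore yields estimates $\hat a_i$ of their directions from $O(K^{5/2})=o(P)$ examples.

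To return to the full space, set $v_i=U\hat a_i$. Let $\tilde J_i$ be the average of $\sqrt K\,\tau H_3(Q\xi)(\cdot,v_i,v_i)/(h_3\rho^2)$ over a last small fixed fraction of the examples. The vector $(B_j^Tv_i)_j$ is within $o(1)$ of $(\rho\delta_{ij})_j$, so by (9)
$$
\langle\tilde J_i\rangle=\rho^{-2}\sum_j(B_j^Tv_i)^2QB_j=B_i+o(1).
$$
The fourth moment of $|\tilde J_i-\langle\tilde J_i\rangle|$ is $O((KN/P)^2)=O(K^{-2})$. A union bound again gives $\max_i|\tilde J_i-B_i|=o(1)$. Thus any positive overlap $\rho$ leads to complete recovery.

We now supply the two missing proofs. Both use the universality theorem of Brailovskaya and van Handel [15]. Let $X=X_0+\sum_\mu X_\mu$ be a symmetric $n\times n$ matrix, with $X_0$ deterministic and the $X_\mu$ independent, centered and of norm at most $R$. Put
$$
\sigma^2=\|\langle(X-X_0)^2\rangle\|,\qquad\sigma_*^2=\sup_{|v|=|v'|=1}\langle(v^T(X-X_0)v')^2\rangle .
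$$
Then, except with probability $ne^{-t}$, the spectra of $X$ and of the Gaussian matrix with the same mean and covariance have Hausdorff distance at most
$$
C\big(\sigma_*t^{1/2}+R^{1/3}\sigma^{2/3}t^{2/3}+Rt\big). \tag{10}
$$
Norms of rectangular matrices are covered by symmetric dilation. Our summands have polynomially bounded fourth moments and exceed the stated $R$ with a probability smaller than any inverse power of the dimension. Truncating them at $R$ thus changes the mean and covariance by less than any inverse power, which is negligible.

For the matrix (4) we have $\sigma=O(1)$, $\sigma_*=O(N^{-1/2})$ and $R=O(\sqrt{N/P_1})=O(1/K)$. Since $K\ge(\ln N)^3$, the bound (10) vanishes for $t=2\ln N$.

To identify the Gaussian matrix, split $Q\xi=(x',x'')$, where $x'$ lies in the span of the $QB_i$. Then $x''$ is independent of $(F,x')$, and the three blocks of $M$ are uncorrelated. The $x''x''$ block has exactly the covariance of a Gaussian orthogonal (GOE) matrix with off-diagonal variance $1/N$. By (6), the covariance of the $x'x''$ block agrees with that of the GOE up to a factor $1+o(1)$. The Gaussian fluctuation of the $x'x'$ block has norm $O(\sqrt{K/N})$. So the Gaussian matrix can be coupled, to within $o(1)$, with $\theta\Pi$ plus a GOE matrix on the range of $Q$.

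A GOE matrix plus $\theta$ times a projector of rank $o(N)$, with $\theta>1$, has its spectrum within $o(1)$ of $[-2,2]\cup\{L(\theta)\}$, where $L(\theta)=\theta+1/\theta$ [16]. Hence the spectrum of $M+t\Pi$ is within $o(1)$ of $[-2,2]\cup\{L(\theta+t)\}$. This holds uniformly on compact sets of $t>1-\theta$, because eigenvalues are Lipschitz in $t$. Likewise $\|M-\theta\Pi\|\le2+o(1)$. For $\theta+t\ge5$, Weyl's inequality shows that there are exactly $K-1$ outliers. Since no eigenvalue can cross the gap, this is also true at $t=0$.

Every unit vector $v$ in the range of $U$ therefore satisfies
$$
t\,v^T\Pi v=v^T(M+t\Pi)v-v^TMv\le L(\theta+t)-L(\theta)+o(1).
$$
Taking small $t$ of both signs, a device also used in [15], gives $U^T\Pi U=L'(\theta)1+o(1)$. As $U$ and $\Pi$ have the same rank, this is equivalent to (8).

We turn to the Proposition. Note that $K\le\Lambda d$. Constants $C$ now depend on $\Lambda$ only. Let $T=T^0+W$ and $T'=T^0+W'$ be two independent empirical estimates of $T^0$, each from $P=\lceil\varepsilon Kd^{3/2}\rceil$ examples. Write $T_c$ for the $d\times d$ slices of $T$, and put $\nu^2=K/P\le1/(\varepsilon d^{3/2})$. By Cauchy–Schwarz and Gaussian hypercontractivity, the covariance of $W$ is at most $C\nu^2$ times the identity.

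For a $d\times d$ matrix $A$ let $\Gamma(A)=\ell^{-1}\sum_{k=1}^\ell A^{(k)}$, where $A^{(k)}$ acts on the $k$-th factor of $(\mathbb R^d)^{\otimes\ell}$ and $\ell$ is fixed. Our generalization of the correlation matrix is
$$
\mathcal H=\sum_{c=1}^dT_c\otimes\Gamma(T'_c). \tag{11}
$$
It couples a central site $0$ to $\ell$ outer sites. Averaging over the outer sites preserves the signal but reduces the noise by a factor $\sqrt\ell$.

To show this we need three estimates. Let $Y_c$ be symmetric matrices of size at most $d^\ell$, independent of $W$, and put $y^2=\|\sum_cY_c^2\|$. Then
$$
\Big\|\sum_cW_c\otimes Y_c\Big\|\le C\nu\sqrt d\;y, \tag{12}
$$
$$
\Big\|\sum_c\Gamma(W_c)^2\Big\|^{1/2}\le C\nu d/\sqrt\ell, \tag{13}
$$
$$
\sup_{|v|=|v'|=|v''|=1}W(v,v',v'')=o(1). \tag{14}
$$

The left sides of (12) and (13) are norms of matrices linear in $W$. For (13) the matrix is the column of the blocks $\Gamma(W_c)$. By Jensen's inequality, the expected norm of the Gaussian version can only increase if $W$ is replaced by $C\nu G$, where $G$ has independent standard Gaussian entries. For arbitrary $Y_c$ of size at most $e^d$, Haagerup and Thorbjørnsen's bound [17] gives
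$$
\Big\langle\Big\|\sum_cG_c\otimes Y_c\Big\|\Big\rangle\le C\sqrt d\,\max\Big\{\Big\|\sum_cY_c^TY_c\Big\|,\Big\|\sum_cY_cY_c^T\Big\|\Big\}^{1/2}. \tag{15}
$$
This is the Gaussian version of (12). For (13), separate equal and distinct sites:
$$
\Big\|\sum_c\Gamma(G_c)^T\Gamma(G_c)\Big\|\le\frac1\ell\Big\|\sum_cG_c^TG_c\Big\|+\Big\|\sum_cG_c^T\otimes G_c\Big\| .
$$
The first norm on the right has mean $O(d^2)$. The mean of the last matrix is $d$ times the swap operator. By Gaussian decoupling its fluctuation has expected norm at most $2\langle\|\sum_cG_c^T\otimes G'_c\|\rangle$, with $G'$ an independent copy. This is $O(d^{3/2})$ by (15), and the Gaussian version of (13) follows.

It remains to check (10). On the scale of the right sides of (12) and (13), $\sigma=O(1)$ by the bounds just found. Also $\sigma_*=O(d^{-1/2})$, because the two linear maps send a tensor $S$ to matrices of norm at most $y|S|$ and $|S|$.

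To bound $R$ in (12), note that $\sum_cH_3(x)_c\otimes Y_c$ differs from $H_2(x)\otimes\sum_cx_cY_c$ by at most $2|x|y$. Moreover, $\|\sum_cx_cY_c\|>ty$ has probability at most $2d^\ell e^{-t^2/2}$ [18], and we take $t=\ln d$. In (13) use $|H_3(x)|=O(d^{3/2})$. In both cases, on the same scale,
$$
R=O\big(K^{1/8}\sqrt{d/P}\,\ln d\big)=O(d^{-1/4}\ln d).
$$
So (10) and Gaussian concentration prove (12) and (13).

For fixed unit vectors, $K^{-1/8}\phi H_3(x)(v,v',v'')$ has tails bounded by $2\exp(-t^{2/3}/C)$. A centered sum of $P$ such variables exceeds $C(\sqrt{tP}+t^{3/2})$ with probability at most $2e^{-t}$ [19]. Take $t=Cd$ and a net of $e^{O(d)}$ triples of unit vectors. This bounds the left side of (14) by $O(K^{1/8}d^{-1/4}+K^{-3/8})$, which tends to zero.

Next consider the signal. Put $e_i=a_i\otimes a_i$ and $\mathcal E=\sum_ie_ie_i^T$. The Gram matrix of the $e_i$ has nonnegative entries and row sums at most $\Lambda$. Hence $\|\mathcal E\|\le\Lambda$ and $\|\sum_c(T^0_c)^2\|\le C$. Furthermore
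$$
\sum_cT^0_c\otimes T^0_c=\sum_{i,j}\lambda_i\lambda_j(a_i^Ta_j)\,a_ia_i^T\otimes a_ja_j^T+o(1)=\mathcal E+o(1),
$$
since the terms with $i\ne j$ have total norm at most $2\Lambda^2\max_{i\ne j}|a_i^Ta_j|$.

The noise in (11) is $\sum_cW_c\otimes\Gamma(T'_c)+\sum_cT^0_c\otimes\Gamma(W'_c)$. By (12), and (13) applied to $W'$, its norm is at most
$$
C\nu\sqrt d\,\big(1+\nu d/\sqrt\ell\big)\le C/(\varepsilon\sqrt\ell)+o(1).
$$
Set $\delta=(400\Lambda)^{-2}$ and choose $\ell=O(1+\varepsilon^{-2})$ such that this is below $\delta/2$.

Let $\Omega$ be a density matrix on the $\ell+1$ sites, that is, a positive semidefinite matrix of unit trace. Let $Z$ be the average over $k$ of its marginals (partial traces) on the pairs of sites $(0,k)$. We have shown that, simultaneously for all $\Omega$,
$$
|\operatorname{Tr}\mathcal H\Omega-\operatorname{Tr}\mathcal EZ|\le\delta. \tag{16}
$$

The vectors are now extracted one at a time. We first show that a rough estimate can be recognized and improved. For a unit vector $v$ let $p_j=a_j^Tv$ and $S=\{j:|p_j|>t\}$. This set has at most $\Lambda/t^2$ elements. If $t\to0$ slowly enough, the Gram matrix of the corresponding $a_j$ is therefore $1+o(1)$. Also $|\sum_{j\notin S}p_j^2a_j|\le\Lambda t$. With (14) we obtain, uniformly in $v$,
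$$
T(\cdot,v,v)=\sum_{j\in S}p_j^2a_j+o(1),\qquad\sum_{j\in S}p_j^2\le1+o(1).
$$
So any $v$ within $0.03$ of some $a_i$ passes the test $T(v,v,v)\ge0.9$. Conversely, any $v$ which passes has $p_j\ge0.89$ for some $j$.

For such a $v$ let $\beta=(1-p_j^2)^{1/2}\le0.46$. Replacing $v$ by the normalized vector $T(\cdot,v,v)$ changes $\beta$ to at most
$$
\beta^2/(1-\beta^2)+o(1)\le0.6\beta+o(1).
$$
After $\lceil\ln d\rceil$ steps $v$ is within $o(1)$ of $a_j$. This error bound does not depend on the starting point, so errors will not accumulate.

Suppose that some of the $a_j$ have been found to this accuracy and that $m\ge1$ are missing. Let $Z_0,Z_1$ be the one-site marginals of $Z$, and put $Z[v]=(1\otimes v)^TZ(1\otimes v)$. We compute a density matrix $\Omega$ satisfying the convex constraints
$$
\operatorname{Tr}\mathcal H\Omega\ge1-2\delta,\qquad\operatorname{Tr}Z^2\le\frac{1+\delta}m,\qquad Z_0,Z_1\preceq\frac\Lambda m,\qquad Z[v]\preceq\delta Z_0, \tag{17}
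$$
the last one for each estimate $v$ found so far.

A solution exists, namely the uniform mixture of $(a_ia_i^T)^{\otimes(\ell+1)}$ over the missing $i$. Its pair marginal is $Z^*=m^{-1}\sum_{\rm missing}e_ie_i^T$. The four constraints follow, in order, from (16) with $\operatorname{Tr}\mathcal EZ^*\ge1$, from $\sum_{j\ne i}(a_i^Ta_j)^4=o(1)$, from $\|\sum_ia_ia_i^T\|\le\Lambda$, and from $a_i^Tv=o(1)$ for missing $i$. The ellipsoid method solves (17) in time $d^{O(\ell)}$ with tolerance $d^{-10}$, which is negligible below.

Every solution has $Z$ close to $Z^*$. To see this, let $v$ be the estimate of a found $a_j$. Since $Z[a_j-v]\preceq|a_j-v|^2Z_0$,
$$
e_j^TZe_j\le2a_j^TZ[v]a_j+2a_j^TZ[a_j-v]a_j\le3\delta\,a_j^TZ_0a_j .
$$
The found vectors thus contribute at most $3\Lambda\delta$ to $\operatorname{Tr}\mathcal EZ$, which is at least $1-3\delta$ by (16). So $m\operatorname{Tr}ZZ^*\ge1-6\Lambda\delta$, and the second constraint yields $|Z-Z^*|^2\le14\Lambda\delta/m$. It follows that
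$$
\sum_i|(Z-Z^*)e_i|^2\le14\Lambda^2\delta/m .
$$
For missing $i$ we also have $|mZ^*e_i-e_i|^2\le\Lambda\sum_{j\ne i}(a_i^Ta_j)^4=o(1)$. Hence some missing $i$ satisfies
$$
|mZe_i-e_i|\le4\Lambda\sqrt\delta=0.01. \tag{18}
$$

Now draw a centered Gaussian vector with covariance $Z$ and read it as a $d\times d$ matrix $X$. Then $\langle XX^T\rangle=Z_0$ and $\langle X^TX\rangle=Z_1$, so $\langle\|X\|\rangle\le C\sqrt{\ln d/m}$ by [18]. Decompose
$$
X=g\,Ze_i/(e_i^TZe_i)^{1/2}+X',
$$
where $g$ is standard Gaussian and independent of $X'$. By Jensen's inequality $\langle\|X'\|\rangle\le\langle\|X\|\rangle$.

With probability at least $d^{-C}$, both $\|X'\|\le2\langle\|X\|\rangle$ and $g$ exceeds a large constant times $\sqrt{\ln d}$. By (18), a multiple of $X$ is then within $0.02$ of $a_ia_i^T$ in operator norm. Its leading left singular vector is thus within $0.03$ of $\pm a_i$.

We draw $d^{C+1}$ such matrices and try both signs of each singular vector. A candidate is accepted if it passes the test and has overlap at most $1/2$ with every earlier estimate. Except with probability $e^{-d}$, some candidate is accepted. Any accepted candidate has overlap at least $0.89$ with a missing $a_j$, and the iteration above turns it into an accurate estimate. After $K$ rounds all vectors are found. This proves the Proposition.

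To complete the regression problem we convert the estimates $\tilde J_i$ into a student. Some care is needed because $K$ small errors could add coherently. We minimize the convex function
$$
\max_i|J_i-\tilde J_i|+\Big|K^{-1/2}\sum_iJ_i-\bar J/h_1\Big|
$$
subject to $\|\sum_iJ_iJ_i^T\|\le\Lambda$, with $\Lambda=1$ for orthonormal teachers. The teacher is admissible and attains the value $o(1)$. Hence the minimizer has $\max_i|J_i-B_i|=o(1)$ and $K^{-1/2}\sum_iJ_i=\bar B+o(1)$. Because of the norm constraint, both properties survive normalization of the $J_i$. The linear parts of student and teacher therefore agree asymptotically.

The mean square difference of the nonlinear parts is
$$
K^{-1}\sum_{i,j}\big[\psi(J_i^TJ_j)-2\psi(J_i^TB_j)+\psi(B_i^TB_j)\big],
$$
where $\psi(t)=\langle r(z)r(z')\rangle$ for standard Gaussians with correlation $t$. The function $\psi$ is continuous, so the diagonal terms contribute $o(1)$. Since $r$ has no Hermite component below the third, $|\psi(t)|\le\langle r^2\rangle|t|^3$. All overlaps with $i\ne j$ are $o(1)$, and their squares have bounded sums over $j$. So the other terms contribute $o(1)$ too, and $\epsilon_g\to0$.

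For classification, the mean of the Hebbian vector is $(2/\pi+o(1))\bar B$, and we use $\hat b$ in place of $\bar J/h_1$. Mean square convergence of the student's field (1) implies $\epsilon_g\to0$, because $s$ is asymptotically standard Gaussian. Only (7) and (9) need new derivations.

For (7), write $F=F_0(u)+\tau F_1(u)$ and $n=\sum_{i\ge3}\operatorname{sgn}y_i$. Since $q$ is centered and independent of $(u,n)$,
$$
\lambda=\langle(\tau-\operatorname{sgn}n)F_1(u)\,q\rangle .
$$
The factor $\tau-\operatorname{sgn}n$ equals $\pm2$ when $\operatorname{sgn}y_1=\operatorname{sgn}y_2=-n=\pm1$, and it vanishes otherwise. Each of these two events has probability $(1+o(1))/\sqrt{8\pi K}$.

Conditionally on them, $u=u'\pm K^{-1/2}(m_1+m_2-m_3)$ and $q=\frac12(m_1-m_2)^2-1$. Here the $m_k$ are independent half-normal variables. The variable $u'$ is independent of them, has the same law on both events, and becomes Gaussian with variance $D=1-2/\pi$. Using $\langle q(m_1+m_2-m_3)\rangle=-D\sqrt{2/\pi}$ and expanding $F_1$, we find
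$$
K\lambda\to-\frac{2D}\pi\big\langle F_1'(\sqrt D\,z)\big\rangle .
$$

In the limit, $\tau$ has conditional probability $\Phi(a\tau u)$, where $\Phi$ is the Gaussian distribution function and $a^2=2/(\pi-2)$. Integration by parts turns the last expression into $\langle FF_*\rangle$, with
$$
F_*=-\frac{a\tau u\,\Phi'(au)}{\Phi(a\tau u)},\qquad I=\langle F_*^2\rangle=\Big\langle\frac{a^2z^2\,\Phi'(az)^2}{\Phi(az)\Phi(-az)}\Big\rangle. \tag{19}
$$
As a check, the weight $\Theta(-\tau u)$ gives $\langle FF_*\rangle=\sqrt{2\pi-4}/\pi^2$, in agreement with the eigenvalue gap found in [2].

For (9), let $b_i=\Pi B_i$, and let $x$ be the component of $\xi$ orthogonal to $\bar B$. On the hyperplane $\sum_iy_i=0$, every symmetric cubic form is a multiple of $\sum_iy_i^3$. Hence for any weight $\phi(s)$,
$$
\sqrt K\langle\phi(s)H_3(x)\rangle=\gamma_K\sum_ib_i^{\otimes3}.
$$
For smooth $\phi$ with bounded derivatives, contract all three indices with $(B_1+B_2-2B_3)/\sqrt6$ and expand to first order in the contributions of $y_1,y_2,y_3$. This gives $\gamma_K\to h_3\langle\phi'(z)\rangle=h_3\langle z\phi(z)\rangle$. Since $|\sum_ib_i^{\otimes3}|^2\sim K$, Bessel's inequality gives $\gamma_K^2\le(6+o(1))\langle\phi^2\rangle$. So the limit extends by approximation to $\phi=\operatorname{sgn}$, where it equals $-2/\pi$.

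If $V^T\hat b=0$, the components of $\langle\tau H_3(\xi)\rangle$ involving $\bar B$ contribute $O(\sqrt K\,|Q\bar B|)=o(1)$ to the left side of (9). For such $V$, Eq. (9) therefore holds with $b_i$ for $B_i$, with $-2/\pi+o(1)$ for $h_3$, and with an error $o(1)$ in Euclidean norm. As $|b_i-B_i|=K^{-1/2}$, the second stage applies as before. In case (B) one takes for $V$ a basis of the range of $Q$. This completes the proof of the Theorem.

In summary, wide committee machines can be learned in polynomial time from $\varepsilon KN^{3/2}$ examples. This improves on the $K^2N$ law by a factor of order $K/(\varepsilon\sqrt N)$, and it holds for regression as well as for the binary committee machine. The running time grows quickly as $\varepsilon$ decreases, and we have not optimized it. We also prove no lower bound. The analogy with tensor principal component analysis [12,13] suggests that the scale $\min\{K,\sqrt N\}$ for $\alpha$ cannot be improved in polynomial time.

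Case (A) also bears on a question raised in [6]: whether specialization takes of order $K^\beta N$ examples, where $\beta$ is the least power with $\langle h(z)^\beta(z^2-1)\rangle\ne0$. For regression with $h=\operatorname{sgn}$ no such power exists. Yet (2) gives $I=2/(\pi-2+\pi\Delta)$, so of order $K^2N$ examples suffice. The question was posed for message passing with $N\to\infty$ taken first. In the joint limit studied here, this exponent does not govern efficient learning.
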